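\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The variance of the nodal volume]
{A short proof of the variance bound for the volume of nodal sets on
the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nodal volume of a Gaussian random eigenfunction of the
Laplacian on the torus $\T^d$, $d\geq 2$, with eigenvalue $4\pi^2E$ of
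multiplicity $\N$. Rudnick and Wigman proved that its variance is
$O(E/\sqrt{\N})$. We give a short, self-contained proof, which at no
extra cost yields the bound $O(E/\N)$ that they conjectured and that
was later established by longer arguments. The proof uses the
divergence theorem, the orthogonality of Hermite polynomials and
Parseval's identity.
\end{abstract}
\maketitle

\section{Introduction}

On the flat torus $\T^d=\R^d/\Z^d$, $d\geq 2$, the eigenspaces of the
Laplacian can have large dimension, and one may ask how much the size
of the nodal set varies within a single eigenspace. Let $E\geq 1$ be a
sum of $d$ integer squares, and set
$$
\Lambda=\{\lambda\in\Z^d: |\lambda|^2=E\},\qquad \N=|\Lambda| .
$$
A random eigenfunction with eigenvalue $4\pi^2E$ is given by
\begin{equation}\label{eq:f}
f(x)=\frac 1{\sqrt{\N}}\sum_{\lambda\in\Lambda}
a_\lambda e^{2\pi i\langle\lambda,x\rangle},
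\qquad a_\lambda=\frac{b_\lambda+ic_\lambda}{\sqrt 2},
\end{equation}
where $b_\lambda,c_\lambda$ are standard real Gaussians, independent
apart from the constraint $a_{-\lambda}=\overline{a_\lambda}$. Let
$Z=Z(f)$ be the $(d-1)$-dimensional volume of $f^{-1}(0)$.

Rudnick and Wigman showed that $\E(Z)$ is a constant multiple of
$\sqrt E$. Their main result \cite[Theorem 6.1]{RW} is that
$\var(Z)\ll E/\sqrt{\N}$, so that $Z/\sqrt E$ concentrates at its mean
as $\N\to\infty$. Our purpose is to give a simple proof of this. In
Theorem~\ref{thm:main} we obtain, for every $d\geq 2$ and every $E$,
the stronger estimate
\begin{equation}\label{eq:main}
\var(Z)\ll \frac E{\N}.
\end{equation}
Throughout, implied constants depend only on $d$.

The estimate \eqref{eq:main} was conjectured in \cite{RW} and is by now
known. Krishnapur, Kurlberg and Wigman \cite{KKW} found the asymptotics
of the variance for $d=2$, and Benatar and Maffucci \cite{BM} for
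$d=3$. Cherubini and Laaksonen \cite{CL} saved a further power of $\N$
for $d\geq 4$. (For $d=3,4$ these results carry congruence conditions
on $E$.) We do not recover these finer results. Maffucci and Rivera
\cite[Proposition 1.9]{MR} proved \eqref{eq:main} for a wider class of
frequency sets.

Like \cite{RW}, these papers use the Kac--Rice formula for the second
moment. Its kernel blows up where $f(x)$ and $f(y)$ are fully
correlated. One therefore removes a singular set, following Oravecz,
Rudnick and Wigman \cite{ORW}, estimates its contribution separately,
and expands the kernel on the complement. Another approach is to expand
the formal density $\delta(f)|\nabla f|$ in Wiener chaos, see
\cite{MPRW, Gass, ST}. That density is not square integrable, so
summing the expansion needs an argument of its own.

We avoid both difficulties by starting from a different density, which
\emph{is} square integrable. It comes from a closed formula for the
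nodal volume due to Angst and Poly \cite[Proposition 5]{AP}, see also
Jubin \cite{Jubin}. Angst and Poly used such formulas to study the
absolute continuity of the law of $Z$ and the finiteness of its
moments. To this density we apply a covariance inequality of Gebelein
\cite{Gebelein} and Arcones \cite[Lemma 1]{Arcones}, in the way
familiar from the Breuer--Major theorem \cite{BrM}. Neither tool is
new, and both are proved below. What we add is the observation that
together they give \eqref{eq:main} directly. No Kac--Rice formula or
singular set is needed, nor the non-degeneracy of any two-point
covariance matrix.

\subsection{Plan of the paper}
In \S\ref{sec:model} we find the distribution of $f$ and its
derivatives at one point. In \S\ref{sec:volume} we write $Z$ as the
integral of an even function of these derivatives. In \S\ref{sec:even}
we bound the variance of integrals of this kind, and in
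\S\ref{sec:variance} we deduce \eqref{eq:main}.

\section{The model: a random eigenfunction and its derivatives}
\label{sec:model}

\subsection{Multipliers}
We call $m:\Lambda\to\C^n$ a \emph{multiplier} if
$m(-\lambda)=\overline{m(\lambda)}$. It defines a centered Gaussian
field with values in $\R^n$,
$$
f_m(x)=\frac 1{\sqrt{\N}}\sum_{\lambda\in\Lambda}
a_\lambda m(\lambda)e^{2\pi i\langle\lambda,x\rangle}.
$$
Since $\E(a_\lambda\overline{a_\mu})=\delta_{\lambda\mu}$, this field
is stationary, with covariance matrix
\begin{equation}\label{eq:cov}
C_m(z):=\E\big(f_m(x+z)f_m(x)^T\big)=\frac 1{\N}\sum_{\lambda\in\Lambda}
m(\lambda)m(\lambda)^*e^{2\pi i\langle\lambda,z\rangle}.
\end{equation}

\subsection{The derivatives at one point}
Put
$$
\kappa=2\pi\sqrt{E/d},\qquad
D_j=\frac 1\kappa\frac{\partial}{\partial x_j},\qquad
\nu=\nu(\lambda)=\sqrt{d/E}\,\lambda .
$$
Then $|\nu|^2=d$ and $\sum_j D_j^2f=-d\cdot f$. We shall work with
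$$
X=(f,D_1f,\dots,D_df),\qquad R=|X|,\qquad
U_{jk}=D_jD_kf+\delta_{jk}f .
$$
The multiplier of $X$ is $(1,i\nu)$, whose squared norm is $d+1$. The
multiplier of $U_{jk}$ is $\delta_{jk}-\nu_j\nu_k$, whose absolute
value is at most $d$.

\begin{lemma}\label{lem:point}
For each $x$, the vector $X(x)$ is a standard Gaussian in $\R^{d+1}$,
and each $U_{jk}(x)$ is independent of it.
\end{lemma}

\begin{proof}
Sign changes and permutations of the coordinates preserve $\Lambda$,
and $|\nu|^2=d$. So the average over $\Lambda$ of $\nu_j\nu_k$ is
$\delta_{jk}$, and the average of any odd function of $\nu$ is zero.
Now take $z=0$ and $m=(1,i\nu,\delta_{jk}-\nu_j\nu_k)$ in
\eqref{eq:cov}.
\end{proof}

Since $|y|^{-p}$ is locally integrable in $\R^{d+1}$ for $p<d+1$, it
follows that
\begin{equation}\label{eq:negative}
\E\big(R(x)^{-d}\big)\ll 1,\qquad \E\big(R(x)^{-2}\big)\ll 1 .
\end{equation}
The second bound is where we use $d\geq 2$.

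\subsection{Singular eigenfunctions}
The next statement is a case of Bulinskaya's lemma. For a similar use
of negative moments see \cite{NS}.

\begin{lemma}\label{lem:nonsingular}
Almost surely, $R$ vanishes nowhere on $\T^d$.
\end{lemma}

\begin{proof}
If $X(x_0)=0$, then $R(x)\leq L|x-x_0|$, where $L$ is a Lipschitz
constant of $X$. Hence $\int_{\T^d}R^{-d}=\infty$. This event has
probability zero, because the integral has finite expectation by
\eqref{eq:negative}.
\end{proof}

\section{A closed formula for the volume}\label{sec:volume}

For $y=(y_0,\dots,y_d)\in\R^{d+1}\setminus\{0\}$ and $1\leq j,k\leq d$,
set
$$
G_{jk}(y)=\sgn(y_0)\,\frac{y_jy_k}{|y|^3}.
$$
We only need to know that $G_{jk}$ is odd and that
$|G_{jk}(y)|\leq 1/|y|$. For eigenfunctions, the formula of Angst and
Poly takes the following form.

\begin{proposition}\label{prop:formula}
Almost surely,
\begin{equation}\label{eq:formula}
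Z=\frac\kappa2\Big(d\cdot A+\sum_{j,k=1}^d B_{jk}\Big),
\end{equation}
where
$$
A=\int_{\T^d}\frac{|f|}{R}\,dx,\qquad
B_{jk}=\int_{\T^d}G_{jk}(X)\,U_{jk}\,dx .
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nonsingular} we may assume that $R>0$ everywhere.
Then the nodal set is a smooth hypersurface, and the vector field
$V=(D_1f,\dots,D_df)/R$ is smooth on $\T^d$. On the nodal set $V$
equals $\nabla f/|\nabla f|$, the unit normal pointing out of $\{f<0\}$
and into $\{f>0\}$. The divergence theorem in these two regions gives
$\int_{\{f<0\}}\dv V=Z$ and $\int_{\{f>0\}}\dv V=-Z$, so that
\begin{equation}\label{eq:div}
Z=-\frac12\int_{\T^d}\sgn(f)\dv V\,dx .
\end{equation}
Differentiating $R^2=f^2+\sum_k(D_kf)^2$ gives
$R\,D_jR=\sum_kU_{jk}D_kf$. Hence
$$
\frac 1\kappa\dv V=\sum_jD_j\Big(\frac{D_jf}{R}\Big)
=-d\cdot\frac fR-\sum_{j,k}\frac{D_jf\,D_kf}{R^3}\,U_{jk},
$$
and inserting this in \eqref{eq:div} proves \eqref{eq:formula}.
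\end{proof}

Although we will not need it, the expected volume
\cite[Proposition 4.1]{RW} can be read off at once.

\begin{corollary}
$\displaystyle \E(Z)=\sqrt{\frac{4\pi}{d}}\,
\frac{\Gamma(\frac{d+1}2)}{\Gamma(\frac d2)}\,\sqrt E$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:point}, $\E(B_{jk})=0$, and $\E(A)$ is the mean of
$|y_0|$ over the unit sphere of $\R^{d+1}$, which is
$\Gamma(\frac{d+1}2)/\big(\sqrt\pi\,\Gamma(\frac d2+1)\big)$.
\end{proof}

\section{Integrals of even functions}\label{sec:even}

\subsection{A covariance inequality}
We write $\|C\|$ for the Hilbert--Schmidt norm of a matrix. The
following is the form of the Gebelein--Arcones inequality that we need.
The joint distribution of $Y$ and $Y'$ is allowed to be degenerate.

\begin{lemma}\label{lem:cov}
Let $Y,Y'$ be jointly Gaussian vectors, each standard in $\R^n$, and
let $C=\E(YY'^T)$. If $F:\R^n\to\R$ is even and
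$\E(F(Y)^2)<\infty$, then
$$
\big|\cov\big(F(Y),F(Y')\big)\big|\leq \|C\|^2\,\E\big(F(Y)^2\big).
$$
\end{lemma}

\begin{proof}
Write $C=P\operatorname{diag}(s_1,\dots,s_n)Q^T$ with $P,Q$ orthogonal
and $s_j\geq 0$. Then $\xi=P^TY$ and $\xi'=Q^TY'$ are standard
Gaussians with $\E(\xi_j\xi'_k)=s_j\delta_{jk}$. In particular
$s_j\leq 1$.

The Hermite polynomials $h_\alpha$, defined by
$e^{\langle t,y\rangle-|t|^2/2}=\sum_\alpha
h_\alpha(y)\,t^\alpha/\sqrt{\alpha!}$, form an orthonormal basis for
the standard Gaussian measure on $\R^n$. Comparing coefficients in
$$
\E\Big(e^{\langle t,\xi\rangle-|t|^2/2}\,
e^{\langle t',\xi'\rangle-|t'|^2/2}\Big)=e^{\sum_j s_jt_jt'_j}
$$
gives $\E\big(h_\alpha(\xi)h_\beta(\xi')\big)=\delta_{\alpha\beta}\,s^\alpha$.

Expand $F(Y)=\sum p_\alpha h_\alpha(\xi)$ and
$F(Y')=\sum q_\alpha h_\alpha(\xi')$ in $L^2$, so that
$\sum p_\alpha^2=\sum q_\alpha^2=\E(F(Y)^2)$. As $F$ is even, the terms
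with $|\alpha|=1$ vanish. Therefore
$$
\cov\big(F(Y),F(Y')\big)=\sum_{|\alpha|\geq2}p_\alpha q_\alpha s^\alpha .
$$
In this sum $0\leq s^\alpha\leq\max_js_j^2\leq\|C\|^2$, and the lemma
follows by Cauchy--Schwarz.
\end{proof}

\subsection{Averaging over the torus}

\begin{proposition}\label{prop:even}
Let $m:\Lambda\to\C^n$ be a multiplier for which $Y=f_m(0)$ is a
standard Gaussian in $\R^n$. If $F:\R^n\to\R$ is even and
$\E(F(Y)^2)<\infty$, then
$$
\var\Big(\int_{\T^d}F(f_m(x))\,dx\Big)\leq
\frac n{\N}\cdot\max_{\lambda\in\Lambda}|m(\lambda)|^2\cdot
\E\big(F(Y)^2\big).
$$
\end{proposition}

\begin{proof}
By Fubini's theorem and Lemma~\ref{lem:cov}, the variance is
$$
\iint_{\T^d\times\T^d}\cov\big(F(f_m(x)),F(f_m(y))\big)\,dx\,dy
\leq\E\big(F(Y)^2\big)\int_{\T^d}\|C_m(z)\|^2dz .
$$
Parseval's identity applied to \eqref{eq:cov} gives
$$
\int_{\T^d}\|C_m(z)\|^2dz=\frac1{\N^2}\sum_{\lambda\in\Lambda}|m(\lambda)|^4
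\leq\frac n{\N}\max_{\lambda\in\Lambda}|m(\lambda)|^2,
$$
since $\frac1{\N}\sum_\lambda|m(\lambda)|^2=\operatorname{tr}C_m(0)=n$.
\end{proof}

\section{The bound for the variance}\label{sec:variance}

\begin{theorem}\label{thm:main}
Let $d\geq2$. For every eigenvalue $4\pi^2E>0$ of $\T^d$,
$$
\var(Z)\ll\frac E{\N},
$$
with an implied constant depending only on $d$. In particular,
$\var(Z)=O(E/\sqrt{\N})$.
\end{theorem}

\begin{proof}
Formula \eqref{eq:formula} has $d^2+1$ terms, and $\kappa^2\ll E$. So
it is enough to show that $A$ and each $B_{jk}$ have variance
$O(1/\N)$.

For $A$, apply Proposition~\ref{prop:even} to the field $X$ and the
even function $|y_0|/|y|\leq1$. This gives $\var(A)\leq(d+1)^2/\N$.

For $B_{jk}$, let $\sigma$ be the standard deviation of $U_{jk}(x)$. By
\eqref{eq:cov}, it does not depend on $x$, and $\sigma\leq d$. If
$\sigma=0$, then $B_{jk}=0$. Otherwise, Lemma~\ref{lem:point} shows
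that the field $(X,U_{jk}/\sigma)$ is at each point a standard Gaussian
in $\R^{d+2}$. Its multiplier has squared norm at most
$d+1+d^2/\sigma^2$. The integrand of $B_{jk}$ is
$F(X,U_{jk}/\sigma)$, where
$$
F(y,t)=\sigma\,G_{jk}(y)\,t .
$$
This function is even because $G_{jk}$ is odd. By \eqref{eq:negative},
its mean square is at most $\sigma^2\,\E(R^{-2})\ll\sigma^2$.
Proposition~\ref{prop:even} now yields
$$
\var(B_{jk})\ll\frac1{\N}\Big(d+1+\frac{d^2}{\sigma^2}\Big)\sigma^2
\leq\frac{(d+2)d^2}{\N},
$$
and the theorem is proved.
\end{proof}

\end{document}
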